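\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\qEA}{q_\text{EA}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\lead}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Comment on the fraction of peaked samples in spin glasses: the exact scaling law at finite size}\newline
Ref.~\cite{billoire:13} argues that the fraction $\Delta$ of samples whose overlap distribution $P_\mathcal{J}(q)$ has a high peak at small $q$ is governed by one scaling variable, common to the Edwards-Anderson (EA) and Sherrington-Kirkpatrick (SK) models. The argument assumes that the weights of replica symmetry breaking (RSB) theory apply at finite size. Here we derive the scaling function, amplitude included, from the Hamiltonian. For SK the result is unconditional and holds at finite $N$ for every $T<T_\text{c}$. We also prove that $\Delta$ approaches one at least as fast as a power of $N$. For EA with Gaussian couplings we obtain the same scaling function, assuming a regular averaged $P(q)$ and one measurable relation among three replicas.

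Ref.~\cite{yucesoy:12} introduced $\Delta(\kappa,q_0)$ as the probability that $P_\mathcal{J}(q)$ exceeds $\kappa$ somewhere in $|q|<q_0$. Ref.~\cite{billoire:13} gives each delta function of RSB theory a height $H$ and estimates $\Delta\sim z$, where $z=(H/\kappa)^I$ and $I=\Pb(|q|<q_0)$. The Reply~\cite{yucesoy:13} uses the form $z-1$. Both expressions exceed one for large $H$. The exponent $I$ goes back to~\cite{mezard:84}, and later studies of $\Delta$ used simulations~\cite{middleton:13,wittmann:14} or synthetic trees of states~\cite{parisi:15}. On the rigorous side, Lopatto~\cite{lopatto:26} proved that below $T_\text{c}$ the Parisi measure $\mu$ of SK has support $[0,\qEA]$, a bounded density on $[0,\qEA)$ and an atom at $\qEA<1$. Aronow and Lopatto~\cite{aronow:26} proved that $P_\mathcal{J}$ converges in law to the RSB prediction. Their theorem has no rate, so it does not reach a resolution that improves as a power of $N$.

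We consider $N$ Ising spins with Gibbs measure $G=e^{\cH}/Z$, where $\cH(\sigma)=\sum_{i,j}c_{ij}g_{ij}\sigma_i\sigma_j$. The $g_{ij}$ are independent standard Gaussians, and the fixed numbers $c_{ij}$ include the temperature. For EA they vanish off the lattice bonds. For SK, $c_{ij}=\beta/\sqrt{2N}$ and $\beta_\text{c}=1$. Replicas $\sigma^1,\sigma^2,\dots$ are independent samples from $G$, and $q_{ab}=|\sigma^a\cdot\sigma^b|/N$. Brackets $\langle\cdot\rangle$ denote the thermal average, while $\Pb$ and $\E$ cover both disorder and replicas. Let $\mu_N$ be the law of $q_{12}$, $I(q)=\mu_N([0,q))$ and $I=I(q_0)$, with $0<q_0<1$.

The unbinned $P_\mathcal{J}(q)$, which defines $\Delta$, is $N/2$ times the Gibbs probability that the signed overlap equals $q$. We also use a histogram with bins of width $\eta=q_0/k$, where $k$ is an integer:
\[
B_j=[(j-1)\eta,j\eta),\qquad P_j=\langle 1(q_{12}\in B_j)\rangle,\qquad
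\Delta_\eta(\kappa,q_0)=\Pb\Bigl(\max_{1\le j\le k}\frac{P_j}{2\eta}>\kappa\Bigr).
\]
The factor 2 accounts for the two signs of $q$. In this histogram a delta function of unit weight has height $H=1/\eta$. With $\gamma$ Euler's constant, put
\[
A(I)=\frac{e^{\gamma I}}{\Gamma(1-I)} .
\]

\lead{Theorem 1.} Consider SK with $\beta>1$. Let $0<q_0<\qEA$ and $x_0=\mu([0,q_0])$.

(a) There are an absolute constant $a>0$ and $C=C(\beta,q_0)$ such that, for all $N$ and all $\kappa\le N^a$,
\[
1-\Delta(\kappa,q_0)\le C N^{-a x_0}.
\]

(b) There are $b=b(\beta,q_0)>0$ and $C=C(\beta,q_0,\kappa)$ such that, for all $N$ and all $\eta\ge N^{-b}$,
\[
\bigl|1-\Delta_\eta(\kappa,q_0)-A(x_0)(\kappa\eta)^{x_0}\bigr|\le C\eta^{x_0+1/6}.
\]

\medskip
In the variable of~\cite{billoire:13}, part (b) reads
\begin{equation}
\Delta_\eta\simeq 1-\frac{A(I)}{z},\qquad A(I)=1-\frac{\pi^2}{12}I^2+O(I^3).
\label{law}
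\end{equation}
Since $A$ has no linear term, curves for different $q_0$ collapse in the single variable $z$ up to corrections of order $I^2$. Expanding \eqref{law} to first order in $I$ returns the estimate $I\ln(H/\kappa)$ used in~\cite{yucesoy:13}.

The law does not depend on the mean-field geometry. For any $c_{ij}$ define
\begin{equation}
\cD=\E|q_{12}-q_{13}|-\frac12\iint|q-q'|\,\mu_N(dq)\,\mu_N(dq').
\label{D}
\end{equation}
This number vanishes if Guerra's three-replica relation~\cite{guerra:96} holds. Relations of this kind have been examined numerically for $3D$ EA~\cite{banos:11}.

\lead{Theorem 2.} Let the $c_{ij}$ be arbitrary, and suppose that
\begin{equation}
\cD\le\epsilon,\qquad \mu_N([q,q'])\le L(q'-q)+\epsilon\quad\text{for }0\le q\le q'\le q_0 .
\label{hyp}
\end{equation}

(a) If $\epsilon\le\eta^{56}$ and $\eta\ge1/N$, then $1-\Delta(\kappa,q_0)\le C\eta^{I/3}$ for all $\kappa\le\eta^{-1/4}/6$, with $C=C(L,q_0)$.

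(b) If $0<\iota\le I<1$ and $\epsilon\le\eta^K$ for a suitable $K=K(\iota)$, then
\[
\bigl|1-\Delta_\eta(\kappa,q_0)-A(I)(\kappa\eta)^{I}\bigr|\le C\eta^{I+1/6},\qquad C=C(L,q_0,\kappa,\iota).
\]

\medskip
Suppose, in particular, that for EA $\mu_N$ converges to a measure with bounded density on a neighborhood of $[0,q_0]$ and with mass in $(0,1)$ below $q_0$. If also $\cD\to0$, Theorem~2 applies to each fixed $\eta$ for large $N$. Then $\Delta\to1$, and \eqref{law} holds as $N\to\infty$ and then $\eta\to0$. With such a $P(q)$, a lasting plateau of $\Delta$ below one would therefore require a lasting violation of Guerra's relation.

We first prove Theorem~2 and then verify \eqref{hyp} for SK. The starting point is that the disorder, conditioned on one replica, has a log-concave law. This idea is not ours: it has recently been combined with the Brascamp-Lieb inequality in~\cite{aronow:26b,boursier:26} and in work cited there.

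Let $\nu_\sigma$ be the law of $|\sigma\cdot\tau|/N$ when $\tau$ is drawn from $G$, and write $\nu=\nu_{\sigma^1}$ and $\nu(f)=\int f\,d\nu$. Define
\[
w(q)=\nu([0,q)),\qquad \delta(q)=I(q)+I(q)^2-2\,\E\,w(q)^2,\qquad \Psi(\phi)=\ln\E\frac1{\nu(e^\phi)} .
\]
Since $\delta=2\E[w(1-w)]-I(q)[1-I(q)]$, we have $\cD=\int_0^1\delta(q)\,dq$.

\lead{Lemma 1.} (i) $\Psi$ is concave and $\Psi(\phi)\le-\mu_N(\phi)$. (ii) $\delta(q)\ge0$, and the Ghirlanda-Guerra identities~\cite{gg:98} hold with error $\sqrt{\delta(q)}$: for any event $E$ determined by the overlaps of the first $n$ replicas and any $l\le n$,
\begin{equation}
\Bigl|\Pb(E,\,q_{l,n+1}<q)-\frac1n\Bigl[I(q)\Pb(E)+\sum_{l'\le n,\ l'\ne l}\Pb(E,\,q_{ll'}<q)\Bigr]\Bigr|\le\sqrt{\delta(q)} .
\label{gg}
\end{equation}

\lead{Proof.} The gauge transformation $g_{ij}\to g_{ij}\sigma^1_i\sigma^1_j$, $\sigma^a_i\to\sigma^a_i\sigma^1_i$ preserves all overlaps and sends $\sigma^1$ to $\mathbf 1=(1,\dots,1)$. The other replicas remain independent samples from $G$. The new couplings have density $\pi=2^Ne^{\cH(\mathbf 1)}Z^{-1}\pi_0$, where $\pi_0$ is the standard Gaussian density. With $m(\tau)=\sum_i\tau_i/N$,
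\[
e^{\Psi(\phi)}=2^N\int\frac{e^{\cH(\mathbf 1)}\,\pi_0(g)\,dg}{\sum_\tau e^{\cH(\tau)+\phi(|m(\tau)|)}} .
\]
Only finitely many values of $\phi$ enter, and the integrand is jointly log-concave in $(g,\phi)$. By Pr\'ekopa's theorem~\cite{prekopa:73}, $\Psi$ is concave. Its tangent at $\phi=0$ is $-\mu_N(\phi)$, which proves (i).

Write $\cH(\tau)=g\cdot\mathbf c(\tau)$. The Hessian of $-\ln\pi$ is $\mathsf M=\mathrm{Id}+\Cov_G(\mathbf c,\mathbf c)$. Let $F$ be a polynomial in the weights $G(\tau)$, and $F'(\tau)=\partial F/\partial G(\tau)$. Then $\nabla_gF=\Cov_G(F',\mathbf c)$, and
\[
\nabla F\cdot\mathsf M^{-1}\nabla F=\sup_y\bigl[2\Cov_G(F',y\cdot\mathbf c)-\Var_G(y\cdot\mathbf c)-|y|^2\bigr]\le\Var_GF' .
\]
The Brascamp-Lieb inequality~\cite{bl:76}, $\Var_\pi F\le\E_\pi[\nabla F\cdot\mathsf M^{-1}\nabla F]$, thus shows that the bilinear form
\[
\mathcal Q(F_1,F_2)=\E_\pi\Cov_G(F_1',F_2')-\Cov_\pi(F_1,F_2)
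\]
is nonnegative. Directly, $\mathcal Q(w(q),w(q))=\delta(q)$. By symmetry we may take $l=1$. Let $F$ be the thermal probability of $E$ given $\sigma^1=\mathbf 1$. Then $0\le F'\le n-1$, so $\mathcal Q(F,F)\le n^2$, while
\[
\mathcal Q(F,w(q))=\sum_{l'=2}^n\Pb(E,\,q_{1l'}<q)-n\,\Pb(E,\,q_{1,n+1}<q)+I(q)\Pb(E).
\]
The Cauchy-Schwarz inequality for $\mathcal Q$ gives \eqref{gg}. $\square$

\medskip
Let $X=\sum_jP_j=\langle w(q_0)\rangle$. For disjoint sets $B,B'$ and $y,y'\in(0,1]$, part (i) yields
\begin{equation}
\Pb\bigl(\nu(B)\le y,\ \nu(B')\le y'\bigr)\le3\,y^{\mu_N(B)}\,y'^{\,\mu_N(B')},\qquad \Pb(X\le y)\le2y^{I}.
\label{tail}
\end{equation}
For the first bound, take $e^\phi$ equal to $1/y$ on $B$, to $1/y'$ on $B'$ and to 1 elsewhere. For the second, take $B=[0,q_0)$ and $B'=\emptyset$, and use $\langle1/\nu(e^\phi)\rangle\ge1/(X/y+1-X)$.

We also need ultrametricity with a power-law error. As in Panchenko's proof of the limiting statement~\cite{panchenko:13} (see~\cite{jagannath:17} for finite-size consequences), we combine many replicas with the positivity of the overlap matrix.

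\lead{Lemma 2.} If $I\ge\iota>0$, there is $C=C(\iota)$ such that, for $0<h\le q_0$,
\[
\Pb\bigl(q_{23}\ge\max(q_0,q_{13}),\ q_{13}^2-q_{12}^2>\sqrt{6h}\bigr)\le Ch+h^{-C}\sqrt{\cD}.
\]

\lead{Proof.} We may assume that $h$ is small. In each interval $(q_0+(i-1)h/5,\,q_0+ih/5)$, $i\ge0$, choose a point where $\delta\le5\cD/h$; note that $\delta=0$ beyond $q=1$. These points cover $[q_0,1]$ by $O(1/h)$ windows $[t,t')$ with $t'^2-t^2\le h$. Fix a window and put $p=I(t)$, $p'=I(t')\ge\iota$. Let $V=\Pb(E_3)$, where
\[
E_3=\{q_{23}\in[t,t'),\ q_{13}\le q_{23},\ q_{13}^2-q_{12}^2>\sqrt{6h}\}.
\]
On $E_3$ we have $q_{12}<t$. Let $n_1=\lceil h^{-4/\iota}\rceil$ and $n_2=\lceil n_1^{3/\iota}\rceil$, and add replicas one at a time:
\[
E_{n+1}=\begin{cases}E_n\cap\{q_{2,n+1}\in[t,t'),\ q_{3,n+1}<t'\},&3\le n<n_1,\\
E_n\cap\{q_{2,n+1}<t'\},&n_1\le n<n_2.\end{cases}
\]
We bound $\Pb(E_{n_2})$ from both sides.

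By \eqref{gg}, up to errors $\sqrt{5\cD/h}$, the three ways of failing in the first stage have probabilities $(1+p)/n$, $(1-p')/n$ and $(1-p')/n$, times $\Pb(E_n)$. In the second stage only one term $(1-p')/n$ remains. Since $3+p-2p'\le3-\iota$, all the factors $1-(3+p-2p')/n$ are at least $\iota/3$. Multiplying,
\begin{equation}
\Pb(E_{n_2})\ge c\,V\,n_1^{-(2+p-p')}\,n_2^{-(1-p')}-Cn_2\sqrt{\cD/h},
\label{lower}
\end{equation}
with $c=c(\iota)>0$.

For the upper bound let $\omega_i=4\ln n_2/n_i$ and
\[
U=\{\sigma:\nu_\sigma([0,t))\le\omega_1,\ \nu_\sigma([t',1])\le\omega_2\},\qquad
W=\{\sigma:\nu_\sigma([t',1])\le\omega_1\}.
\]
The added replicas are conditionally independent, so $E_{n_2}$ forces $\sigma^2\in U$ and $\sigma^3\in W$ except with probability $3n_2^{-2}$.

The unit vectors $\sigma\otimes\sigma/N$ have the squared overlaps as scalar products. Take $U'\subset U$ and $W'\subset W$ with $G(U')\ge\omega_2/h$ and $G(W')\ge\omega_1/h$. By the definitions of $U$ and $W$, the $G$-barycenters $\mathbf u,\mathbf w$ of these vectors over $U'$ and $W'$ satisfy
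\[
|\mathbf u|^2,\ |\mathbf w|^2\le t'^2+h,\qquad \mathbf u\cdot\mathbf w\ge t^2-h,\qquad\text{hence}\qquad|\mathbf u-\mathbf w|^2\le6h .
\]
Given the disorder and $\sigma^1$, let $r$ be the least number such that $G(\sigma^2\in U,\,q_{12}^2\le r)\ge\omega_2/h$, with $r=\infty$ if there is none. Then $G(\sigma^2\in U,\,q_{12}^2<r)<\omega_2/h$. Also $G(\sigma^3\in W,\,q_{13}^2>r+\sqrt{6h})<\omega_1/h$, since otherwise two such barycenters would differ by more than $\sqrt{6h}$ along $\sigma^1\otimes\sigma^1/N$. On $E_3$, either $q_{12}^2<r$ or $q_{13}^2>r+\sqrt{6h}$. Using \eqref{tail},
\[
\Pb(E_{n_2})\le\frac3{n_2^2}+\frac{\omega_2}h+\frac{\omega_1}h\,\Pb(\sigma^2\in U,\ q_{12}<t)
\le\frac3{n_2^2}+\frac{\omega_2}h+\frac3h\,\omega_1^{2+p}\omega_2^{1-p'} .
\]
Comparison with \eqref{lower} gives
\[
V\le\frac{C(\ln n_2)^3}{h}\bigl(n_1^2n_2^{-\iota}+n_1^{-\iota}\bigr)+Cn_1^2n_2^2\sqrt{\cD/h}\le Ch^2+h^{-C}\sqrt{\cD}.
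\]
It remains to sum over the windows. $\square$

\lead{Proof of Theorem 2.} We may assume that $\eta$ is small and $\epsilon\le\eta^{56}$. Let $B_0=[q_0,1]$, $\mu_j=\mu_N(B_j)$, $w_j=\nu(B_j)$ and $w=w(q_0)=1-w_0$.

First we identify the law of $(w_j)$. Within distance $\sqrt\epsilon$ to the left of each positive bin edge there is a point where $\delta\le\sqrt\epsilon$. Since $|\delta(q)-\delta(q')|\le7|I(q)-I(q')|$, \eqref{hyp} gives $\delta\le C\sqrt\epsilon$ at all bin edges. Apply \eqref{gg} repeatedly with $l=1$. The sequence of cells $B_0,\dots,B_k$ visited by $q_{12},\dots,q_{1,n+1}$ is then within total variation $Cnk\epsilon^{1/4}$ of a P\'olya urn with initial weights $\mu_j$. The urn samples independently from a Dirichlet vector $(D_0,\dots,D_k)$ with parameters $(\mu_0,\dots,\mu_k)$~\cite{blackwell:73}. For both sequences, the empirical frequencies are within mean $\ell^1$ distance $\sqrt{(k+1)/n}$ of the vector being sampled. Taking $n=\lceil\eta^{-11}\rceil$ and using Markov's inequality, we obtain a coupling with
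\begin{equation}
\Pb\Bigl(\sum_j|w_j-D_j|>\eta^3\Bigr)\le C\eta^2 .
\label{dir}
\end{equation}

Next we show that a sample without peaks has small $X$. Let $\mathcal A^+$ be the event that $P_j\le\eta^{3/4}$ for all $j\ge1$, and let $\theta=2\eta^{3/8}$. On $\mathcal A^+$, the pairs of configurations that both have $\nu_\sigma(B_j)>\theta$ carry mass at most $(P_j/\theta)^2\le P_j/4$. The remaining pairs contribute at most $2\langle\min(w_j,\theta)\rangle$ to $P_j$. Hence
\[
X\le3\langle\Lambda\rangle\quad\text{on }\mathcal A^+,\qquad \Lambda=\sum_{j\ge1}\min(w_j,\theta)\le1 .
\]
By the stick-breaking construction~\cite{sethuraman:94}, $D$ is a sum of $s$ point masses and a remainder of mean mass $2^{-s}$. Take $s=\lceil3\log_2(1/\eta)\rceil$. With \eqref{dir}, we get $\Lambda\le s\theta+\eta+\eta^3\le\eta^{1/3}$ except with probability $C\eta^2$. So $\langle\Lambda\rangle\le2\eta^{1/3}$ except with probability $C\eta^{5/3}$, and
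\begin{equation}
\Pb(\mathcal A^+,\ X>6\eta^{1/3})\le C\eta^{5/3}.
\label{smallX}
\end{equation}
By \eqref{tail}, $\Pb(\mathcal A^+)\le C\eta^{I/3}$. If the unbinned $P_\mathcal{J}$ is at most $\kappa$ on $|q|<q_0$, then $P_j\le2\kappa\eta+4\kappa/N\le6\kappa\eta\le\eta^{3/4}$. This proves (a).

For (b) we express $P_j$ through $w_j$. Let $\mathcal V$ be the event that $q_{12}\ge q_0$ while $q_{13}$ and $q_{23}$ lie in different cells. On $\mathcal V$, the largest of the three overlaps is at least $q_0$, and a bin edge separates the smallest from the middle one. Apply Lemma~2 with $h=\eta^{20}$ to each ordering of the replicas. Outside an event of probability $Ch+Ch^{-C}\sqrt\epsilon$, the smallest overlap must then lie within $(6h)^{1/4}$ below a bin edge. By \eqref{hyp}, $\Pb(\mathcal V)\le C\eta^4$ once $K(\iota)$ is large enough. Therefore, except with probability $C\eta^2$, the thermal probability of $\mathcal V$ given $\sigma^1$ is at most $\eta^2$. In that case we split the pairs $(\sigma^2,\sigma^3)$ according to which of $q_{12},q_{13}$ are at least $q_0$, and find for all $j\ge1$
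\begin{equation}
|P_j-2(1-w)w_j-r_j|\le2\eta^2,\qquad 0\le r_j\le w^2 .
\label{Pj}
\end{equation}
Here $r_j$ is the contribution of the pairs with both $q_{12}<q_0$ and $q_{13}<q_0$.

Let $\mathcal A=\{P_j\le2\kappa\eta\text{ for all }j\ge1\}$. Then $\mathcal A\subset\mathcal A^+$ and $\Pb(\mathcal A)=1-\Delta_\eta$. Define
\[
\Pi(y,y')=\Pb\Bigl(\max_{j\ge1}D_j\le y,\ \sum_{j\ge1}D_j\le y'\Bigr).
\]
If $X\le6\eta^{1/3}$, then $w\le\eta^{1/6}$ with thermal probability at least $1-6\eta^{1/6}$. On $\mathcal A$, \eqref{Pj} then gives $w_j\le\kappa\eta(1+C\eta^{1/6})$. Conversely, \eqref{Pj} implies $\mathcal A$ if $w\le2\eta^{2/3}$ and all $w_j\le\kappa\eta-3\eta^{4/3}+\eta^3$. Using \eqref{dir} and \eqref{smallX},
\begin{equation}
\Pi(\kappa\eta-3\eta^{4/3},\eta^{2/3})-C\eta^2\le\Pb(\mathcal A)\le\frac{\Pi\bigl(\kappa\eta(1+C\eta^{1/6}),2\eta^{1/6}\bigr)}{1-6\eta^{1/6}}+C\eta^{5/3}.
\label{sandwich}
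\end{equation}
Omitting bins with $\mu_j=0$, the density of $(D_1,\dots,D_k)$ is
\[
\frac{(1-\sum_jd_j)^{-I}}{\Gamma(1-I)}\prod_j\frac{d_j^{\mu_j-1}}{\Gamma(\mu_j)} .
\]
Under the normalized product measure $\prod_j\mu_jd_j^{\mu_j-1}/y^{\mu_j}$ on $[0,y]^k$, the mean of $\sum_jd_j$ is at most $y$. Hence, for $y'\le1/2$,
\[
\Pi(y,y')=\frac{y^I\,[1+O(y'+y/y')]}{\Gamma(1-I)\prod_{j\ge1}\Gamma(1+\mu_j)} .
\]
Finally $\prod_{j\ge1}\Gamma(1+\mu_j)=e^{-\gamma I+O(\eta)}$, because $\mu_j\le C\eta$. Substituting in \eqref{sandwich} proves (b). $\square$

\medskip
We now turn to SK. For a probability measure $\zeta$ on $[0,1]$ put $x_\zeta(v)=\zeta([0,v])$, and let $\Phi_\zeta$ solve
\[
\partial_v\Phi+\frac{\beta^2}2\bigl[\partial_y^2\Phi+x_\zeta(v)(\partial_y\Phi)^2\bigr]=0,\qquad\Phi(1,y)=\ln2\cosh y .
\]
The Parisi measure $\mu$ minimizes $\mathcal P(\zeta)=\Phi_\zeta(0,0)-\frac{\beta^2}2\int_0^1v\,x_\zeta(v)\,dv$. Write $x=x_\mu$. We use the following standard facts~\cite{ac:15a,ac:15b,jt:16}, with constants $c,C>0$ that from now on depend only on $\beta$.

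The function $\Phi_\zeta$ is even in $y$, with $|\partial_y\Phi_\zeta|\le1$, $c\sech^2y\le\partial_y^2\Phi_\zeta\le1$ and $|\partial_y^3\Phi_\zeta|\le C$. Both $\Phi_\zeta$ and $\partial_y\Phi_\zeta$ are Lipschitz in $x_\zeta\in L^1$, uniformly in $(v,y)$. For a standard Brownian motion $b$ and any adapted process $|M|\le1$,
\begin{equation}
\Phi_\zeta(0,0)\ge\E\Bigl[\ln2\cosh\Bigl(\beta b(1)+\beta^2\!\int_0^1x_\zeta M\,dv\Bigr)-\frac{\beta^2}2\int_0^1x_\zeta M^2dv\Bigr].
\label{control}
\end{equation}
Equality holds for $M_v=\partial_y\Phi_\zeta(v,\xi(v))$, where $d\xi=\beta^2x_\zeta M\,dv+\beta\,db$ and $\xi(0)=0$. This $M$ is a martingale.

\lead{Lemma 3.} For SK with $\beta>1$, let $r=N^{-1/450}$. If $0\le q<1$ and $|q-\qEA|\ge2r$, then $|I(q)-x(q)|\le Cr$ and $\delta(q)\le C\sqrt r$. In particular $\cD\le CN^{-1/900}$.

\medskip
Without a rate, this is contained in~\cite{aronow:26}. Our route is different. Concavity of $\Psi$ bounds a negative moment from above, and Guerra's interpolation~\cite{guerra:03} bounds it from below. The two bounds are compatible only near $\mu$.

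\lead{Proof.} Let $N$ be large, $q>0$ and $\varepsilon=N^{-1/2}\ln N$. Cut $[0,1]$ into cells, closed on the left, at the multiples of $N^{-1/2}$ and at $q$. Keep the $n\le\sqrt N+2$ cells that contain an attainable value of $|m(\tau)|$. Call their left endpoints $u_j$ and their $\nu$-masses $\nu_j$. Restrict $\Psi$ to functions that are constant on cells, so that $\phi\in\mathbb R^n$.

Fix $s\in[0,1]$ and let $\rho^0=-\nabla\Psi(s1_{[0,q)})$, which is a probability vector. Put $\rho_j=(1-1/N)\rho^0_j+1/(Nn)$. We regard $\rho$ as a measure on the points $u_j$ and show that it is close to $\mu$.

\emph{Upper bound.} Let $S=\ln\E\prod_j\nu_j^{-\rho_j}$. By concavity, $\Psi(\phi)+\rho^0\cdot\phi\le1$ for every $\phi$. For any $\tau$ in cell $j$ we have $\E\,\nu_j^{-1}\le2^N\E\,e^{\cH(\mathbf 1)-\cH(\tau)}\le e^{CN}$, so also $\Psi(\phi)\le CN-\max_j\phi_j$. Combine these two bounds with weights $1-1/N$ and $1/N$. For $\phi_n=0$,
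\[
\Psi(\phi)+\rho\cdot\phi\le C-\frac1{Nn}\sum_j\bigl(\max_l\phi_l-\phi_j\bigr)\le C-\frac1{Nn^2}\sum_j|\phi_j| .
\]
Writing the denominator below as a Laplace integral gives the identity
\[
\int\frac{e^{\rho\cdot\phi}\,d\phi_1\cdots d\phi_{n-1}}{\sum_j\nu_je^{\phi_j}}=\prod_{j=1}^n\Gamma(\rho_j)\,\nu_j^{-\rho_j}\qquad(\phi_n=0).
\]
Take expectations and use $\Gamma(\rho_j)\ge1$. Then $e^S\le e^C(2Nn^2)^n$, so
\begin{equation}
S\le CN\varepsilon .
\label{Sup}
\end{equation}

\emph{Lower bound.} Let $\Sigma_j$ be the set of $\tau$ whose signed magnetization $m(\tau)$ lies in cell $j$. In the gauge of Lemma~1 the factor $Z$ cancels from $e^S$, because $\sum_j\rho_j=1$. The factor $e^{\cH(\mathbf 1)}$ has mean $e^{N\beta^2/4}$ and shifts $\cH(\tau)$ by $N\beta^2m(\tau)^2/2$. Using the spin-flip symmetry,
\begin{equation}
S\ge N\Bigl[\ln2+\frac{\beta^2}4-\frac{\beta^2}2\sum_j\rho_ju_j^2\Bigr]+\ln\E\prod_j\Bigl(\sum_{\tau\in\Sigma_j}e^{\cH(\tau)}\Bigr)^{-\rho_j}-C\sqrt N .
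\label{S1}
\end{equation}
For each $j$ choose a finitely supported probability measure $\zeta_j$ on $[u_j,1]$ with an atom at 1. Take independent Ruelle cascades, with weights $v^j_\alpha$ and overlaps $q_{\alpha\alpha'}$ of law $\zeta_j$. Attach to cascade $j$ independent Gaussian fields $z^j_i(\alpha)$, $i\le N$, with covariance $\beta^2(q_{\alpha\alpha'}-u_j)$. Let $\E_j$ average over cascade $j$ and its fields. Two standard properties~\cite{panchenko:book} are needed. First,
\[
\E_j\ln\sum_\alpha v^j_\alpha\prod_i2\cosh\bigl(y_i+z^j_i(\alpha)\bigr)=\sum_i\Phi_{\zeta_j}(u_j,y_i).
\]
Second, the $\E_j$-averaged law of $q_{\alpha\alpha'}$ stays equal to $\zeta_j$ when the weights are tilted by the exponential of a Lipschitz function of $z^j(\alpha)$ and renormalized.

Let $\xi,\xi_1,\dots,\xi_N$ be independent Brownian motions with variance $\beta^2v$ at time $v$, and set
\[
F_j(t)=\E_j\ln\sum_{\tau\in\Sigma_j}\sum_\alpha v^j_\alpha\exp\Bigl\{\sqrt t\,\cH(\tau)+\sqrt{1-t}\sum_i\tau_i\bigl[\xi_i(u_j)+z^j_i(\alpha)\bigr]\Bigr\},\qquad
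\varphi(t)=\ln\E\,e^{-\sum_j\rho_jF_j(t)} .
\]
The logarithm of the expectation in \eqref{S1} is $\varphi(1)$. Gaussian integration by parts gives
\[
\varphi'(t)=\frac{N\beta^2}4\Bigl\{1+\sum_j\rho_j\bigl[(R-q_{\alpha\alpha'})^2-q_{\alpha\alpha'}^2\bigr]_j
+\sum_{j,l}\rho_j\rho_l\bigl[(R-u_j\wedge u_l)^2-(u_j\wedge u_l)^2\bigr]_{j,l}\Bigr\}.
\]
Here $R=\tau\cdot\tau'/N$. The bracket $[\cdot]_j$ averages over two replicas of system $j$ that share a cascade. The bracket $[\cdot]_{j,l}$ averages over one replica from each of the systems $j$ and $l$, with independent cascades even if $j=l$. In both, $\cH$ and the $\xi_i$ carry the normalized weight $e^{-\sum_j\rho_jF_j}$. Drop the squares that contain $R$ and use $(u\wedge v)^2+(u\vee v)^2=u^2+v^2$:
\begin{equation}
\varphi(1)-\varphi(0)\ge N\Bigl[\frac{\beta^2}4-\frac{\beta^2}2\sum_j\rho_ju_j^2+\frac{\beta^2}2\sum_j\rho_j\int_{u_j}^1v\,(x_{\zeta_j}-x_\rho)\,dv\Bigr].
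\label{S2}
\end{equation}
At $t=0$ we remove the constraint $\tau\in\Sigma_j$ with a Lagrange multiplier $\lambda_j=\beta^2u_j+\ell_j$, where $|\ell_j|\le1$:
\begin{equation}
\varphi(0)\ge N\sum_j\rho_j\lambda_ju_j+N\ln\E\exp\Bigl[-\sum_j\rho_j\Phi_{\zeta_j}\bigl(u_j,\xi(u_j)+\lambda_j\bigr)\Bigr]-C\sqrt N .
\label{S3}
\end{equation}
The terms in $u_j^2$ cancel in the sum of \eqref{S1}--\eqref{S3}. By the Cameron-Martin formula and the evenness of $\Phi$, the expectation in \eqref{S3} multiplied by $2e^{\beta^2/2}$ equals
\[
\sum_{\sigma=\pm1}\E\exp\Bigl[\sigma\xi(1)-\sum_j\rho_j\Phi_{\zeta_j}\bigl(u_j,\xi(u_j)+\sigma\ell_j\bigr)\Bigr].
\]
Give $(\sigma,\xi)$ the weight $\exp[\sigma\xi(1)-\sum_j\rho_j\Phi_\rho(u_j,\xi(u_j))]$, and denote the corresponding average by $\hat\E$. Summed over $\sigma$, this weight is $\exp\int_0^1x_\rho\,d\Phi_\rho(v,\xi(v))$. By It\^o's formula, that is the Girsanov density of the drift $\beta^2x_\rho M_v$, where $M_v=\partial_y\Phi_\rho(v,\xi(v))$. So $\hat\E$ is a probability average under which $\xi$ is the diffusion described after \eqref{control}, and $M_v$ is the conditional mean of $\sigma$ at time $v$. Jensen's inequality and \eqref{Sup} now give
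\begin{equation}
\sum_j\rho_j\Bigl\{\ell_ju_j+\frac{\beta^2}2\int_{u_j}^1v\,(x_{\zeta_j}-x_\rho)\,dv-\hat\E\bigl[\Phi_{\zeta_j}(u_j,\xi(u_j)+\sigma\ell_j)-\Phi_\rho(u_j,\xi(u_j))\bigr]\Bigr\}\le C\varepsilon .
\label{key}
\end{equation}
By continuity, this holds for all probability measures $\zeta_j$ on $[u_j,1]$.

\emph{Near stationarity of $\rho$.} Let $f(v)=\hat\E M_v^2-v$ and $\cF(v)=\int_v^1f$. Then $f(0)=0$, and It\^o's formula gives
\begin{equation}
f'=\beta^2\,\hat\E(\partial_y^2\Phi_\rho)^2-1,\qquad
f''=\beta^4\,\hat\E\bigl[(\partial_y^3\Phi_\rho)^2-2x_\rho(\partial_y^2\Phi_\rho)^3\bigr]\quad\text{a.e.}
\label{fder}
\end{equation}
We make two choices in \eqref{key}. The first is $x_{\zeta_j}=x_\rho$ on $[u_j,1]$ and $\ell_j=-f(u_j)$. Since $\partial_y^2\Phi_\rho\le1$, it yields $\int f^2d\rho\le C\varepsilon$.

The second is $\ell_j=0$ and $x_{\zeta_j}=(1-\sqrt\varepsilon)x_\rho+\sqrt\varepsilon\,1_{[v_j,1]}$ on $[u_j,1]$, where $v_j$ minimizes $\cF$ on $[u_j,1]$. It\^o's formula for $\Phi_{\zeta_j}-\Phi_\rho$ along $\xi$ shows that the expectation in \eqref{key} is
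\[
\frac{\beta^2}2\int_{u_j}^1\hat\E\bigl[(x_{\zeta_j}-x_\rho)(\partial_y\Phi_{\zeta_j})^2+x_\rho(\partial_y\Phi_{\zeta_j}-\partial_y\Phi_\rho)^2\bigr]dv
=\frac{\beta^2}2\int_{u_j}^1(x_{\zeta_j}-x_\rho)\,\hat\E M_v^2\,dv+O(\varepsilon).
\]
Together, the two choices give
\[
\int(|f|+\mathcal T)\,d\rho\le C\sqrt\varepsilon,\qquad
\mathcal T(u)=\int\cF(u\vee v)\,\rho(dv)-\min_{[u,1]}\cF\ \ge\ x_\rho(u)\Bigl[\cF(u)-\min_{[u,1]}\cF\Bigr].
\]
Let $\chi=\varepsilon^{1/18}$. By Markov's inequality, some quantile $u$ of $\rho$ at a level in $[\chi^3,2\chi^3]$ has $|f(u)|+\mathcal T(u)\le C\chi^6$. For this $u$ we have $x_\rho\le2\chi^3$ on $[0,u)$ and $\cF(u)-\min_{[u,1]}\cF\le C\chi^3$. Also $u\le\hat\E\tanh^2\xi(1)+C\chi^6\le1-c$.

It follows that $\int_u^{u+\chi}f\le C\chi^3$. As $f''$ is bounded, Taylor's formula gives $f'(u)\le C\chi$. By \eqref{fder}, $f''\ge-C\chi^3$ on $[0,u)$, so $f'\le C\chi$ on all of $[0,u]$. Since $f(0)=0$ and $|f(u)|\le C\chi^6$, this forces $|f|\le C\chi$ on $[0,u]$. Thus $\cF$ varies by at most $C\chi$ there, and the bound on $\mathcal T(u)$ becomes
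\begin{equation}
\int\cF\,d\rho-\min_{[0,1]}\cF\le C\chi .
\label{stat}
\end{equation}

\emph{Comparison with $\mu$.} This step is a quantitative form of the convexity argument of~\cite{ac:15b}. Define
\[
\Theta(v)=\int_v^1(x-x_\rho),\qquad Y=\int_0^1(x-x_\rho)M\,dv=\int_0^1\Theta\,dM .
\]
Use the control $M$, which is optimal for $\rho$, in \eqref{control} with $\zeta=\mu$. Expand $\ln\cosh(\xi(1)+\beta^2Y)$ to second order, noting that $|Y|\le1$:
\[
0\ge\mathcal P(\mu)-\mathcal P(\rho)\ge\frac{\beta^2}2\int\cF\,d(\mu-\rho)+c\,\hat\E\bigl[Y^2\sech^2\xi(1)\bigr].
\]
By \eqref{stat} the last expectation is at most $C\chi$. Since $\hat\E\cosh^2\xi(1)\le C$, the Cauchy-Schwarz inequality gives $\hat\E Y^2\le C\chi^{1/2}$. On the other hand, $\hat\E Y^2=\int\Theta^2(1+f')\ge c\int\Theta^2$. The function $\Theta$ is 1-Lipschitz and $\Theta(1)=0$, so
\[
\max|\Theta|\le\Bigl(3\int\Theta^2\Bigr)^{1/3}\le C\varepsilon^{1/108}\le Cr^2 .
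\]
Extend $x$ and $x_\rho$ by 0 to the left of $[0,1]$ and by 1 to the right. By~\cite{lopatto:26}, $x$ is Lipschitz on $[q-r,q+r]$, with a constant depending only on $\beta$. The number $\rho([0,q))$ lies between the averages of $x_\rho$ over $[q-r,q]$ and over $[q,q+r]$. Hence $|\rho([0,q))-x(q)|\le Cr$.

Finally, let $\psi(s)=\Psi(s1_{[0,q)})=\ln\E[1+(e^s-1)w(q)]^{-1}$. Since $\psi'(s)=-\rho^0([0,q))$, we have shown that $|\psi'(s)+x(q)|\le Cr$ for all $s\in[0,1]$. Direct differentiation gives $\psi'(0)=-I(q)$, $\psi''(0)=-\delta(q)$ and $|\psi'''|\le C$ on $[0,1]$. Taking $s=0$ and $s=\sqrt r$ proves the two bounds. Integrating over $q$, with $\delta\le2$ near $\qEA$, gives the bound on $\cD$. $\square$

\lead{Proof of Theorem 1.} It suffices to treat large $N$. By~\cite{lopatto:26}, $0<x_0<1$. By Lemma~3, \eqref{hyp} holds with $\epsilon=CN^{-1/900}$ and $L=L(\beta)$, and $I=x_0+O(N^{-1/450})$. Theorem~2(a) with $\eta$ of order $N^{-1/60000}$ gives part (a), with $a=10^{-6}$. Theorem~2(b) with $\iota=x_0/2$ gives part (b), with $b=1/(1000K)$. Replacing $I$ by $x_0$ causes a relative error $O(N^{-1/450}\ln N)$, which is $O(\eta^{1/6})$. $\square$

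\medskip
To summarize, the variable $z$ proposed in~\cite{billoire:13} is the right one, and the scaling function is $1-e^{\gamma I}/[\Gamma(1-I)\,z]$. For SK this holds at finite size, for bins as narrow as a power of $N$, and the unbinned $\Delta$ tends to one at a power-law rate. Our exponents $a$ and $b$ are very small and have not been optimized, and we do not determine the intrinsic height of the unbinned peaks. For EA we do not prove \eqref{hyp}. We show that it is enough: given a regular $P(q)$ with weight at small $q$, the same law follows from the vanishing of the single number~\eqref{D}.

\end{document}
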